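\documentclass[12pt,fleqn]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[pdfpagemode=UseNone,pdfstartview=FitH]{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\A}{{\mathcal A}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\G}{{\mathcal G}}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\K}{{\mathcal K}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\PP}{{\mathcal P}}
\newcommand{\ZZ}{{\mathcal Z}}
\newcommand{\R}{\mathbb R}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\set}[1]{\left\{#1\right\}}

\newenvironment{enumroman}{\begin{enumerate}
\renewcommand{\labelenumi}{$(\roman{enumi})$}}{\end{enumerate}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}

\numberwithin{equation}{section}

\title{\bf The spectrum of the scaled Schr\"{o}dinger--Poisson--Slater eigenvalue problem}
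\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove that the scaled eigenvalue problem for the radial Schr\"{o}dinger--Poisson--Slater equation has discrete spectrum, finite multiplicities, and a simple first eigenvalue. Its minimax eigenvalues grow linearly, but it has at least $\exp(\Lambda^\delta)$ distinct eigenvalues below any large $\Lambda$. So the minimax scheme misses almost all of the spectrum. We obtain the same phenomenon for solutions with prescribed energy.
\end{abstract}

\begin{center}
\begin{minipage}{12cm}
\tableofcontents
\end{minipage}
\end{center}

\newpage

\section{Introduction}

This paper is about the nonlinear eigenvalue problem
\begin{equation} \label{EV}
- \Delta u + \left(\frac{1}{4 \pi |x|} \star u^2\right) u = \lambda\, |u| u \quad \text{in } \R^3.
\end{equation}
Its left-hand side combines the kinetic and Coulomb terms of density functional models of Thomas--Fermi--Dirac--von Weizs\"acker type. Set
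\[
I(u) = \frac{1}{2} \int_{\R^3} |\nabla u|^2\, dx + \frac{1}{16 \pi} \int_{\R^3} \int_{\R^3} \frac{u^2(x)\, u^2(y)}{|x - y|}\, dx\, dy, \qquad J(u) = \frac{1}{3} \int_{\R^3} |u|^3\, dx.
\]
Solutions are sought in the radial Coulomb--Sobolev space $E_r$, which consists of the radial $u \in D^{1,2}(\R^3)$ with $I(u) < \infty$ and is compactly embedded in $L^q(\R^3)$ for $18/7 < q < 6$ (see Lions \cite{Li} and Ruiz \cite{Ru}). The spectrum $\Sigma$ is the set of all $\lambda$ for which \eqref{EV} has a solution in $E_r \setminus \set{0}$. The scaling $u_t(x) = t^2 u(tx)$ multiplies both $I$ and $J$ by $t^3$, so eigenfunctions can be normalized to lie on $\M = \set{u \in E_r : I(u) = 1}$.

Ianni and Ruiz \cite{IaRu} introduced this problem and found an unbounded sequence of eigenvalues by means of the genus. Mercuri and Perera \cite{MePe} used instead the cohomological index $i$ of Fadell and Rabinowitz \cite{FaRa} and obtained the eigenvalues
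\[
\lambda_k = \inf \Big\{\sup_{u \in A}\, \frac{1}{J(u)} : A \subset \M \text{ symmetric},\ i(A) \ge k\Big\}.
\]
They built a variational theory in which \eqref{EV} takes the place that the Dirichlet eigenvalue problem has for semilinear equations in bounded domains. It has been developed further in Perera and Silva \cite{PeSi}, Marinho et al.\ \cite{MaMePe}, and Perera \cite{Pe}. Many theorems of this theory assume that $\lambda \notin \Sigma$ or that $\lambda_k < \lambda_{k+1}$. However, to our knowledge, it was not known whether $\lambda_1$ is simple or isolated, whether $\lambda_1 < \lambda_2$, how fast $\lambda_k$ grows, whether there are other eigenvalues, or even whether any $\lambda > \lambda_1$ lies outside $\Sigma$. We answer these questions.

First we show that two basic features of the linear theory survive.

\begin{theorem} \label{T1}
The following hold.
\begin{enumroman}
\item For each $\Lambda > 0$, problem \eqref{EV} has only finitely many solutions $(\lambda,u) \in (0,\Lambda] \times \M$. In particular, $\Sigma$ is discrete and $\lambda_k < \lambda_{k+1}$ for all $k$.
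\item The first eigenvalue is simple, i.e., there is a $u > 0$ such that its eigenfunctions are precisely $\pm u_t,\, t > 0$.
\end{enumroman}
\end{theorem}

Part $(ii)$ says equivalently that Lions' inequality \cite{Li}, which bounds $\int |u|^3$ by the geometric mean of the kinetic and Coulomb energies, has a unique optimizer in the radial class, up to multiples and dilations.

Our main result shows that the analogy with the linear theory ends there.

\begin{theorem} \label{T2}
There are constants $C, \delta > 0$ such that
\begin{enumroman}
\item $C^{-1} k \le \lambda_k \le Ck$ for all $k \ge 1$,
\item $\Sigma \cap (0,\Lambda]$ has at least $\exp(\Lambda^\delta)$ distinct elements for all sufficiently large $\Lambda$.
\end{enumroman}
\end{theorem}

So the proportion of the eigenvalues below $\Lambda$ that belong to $\set{\lambda_k}$ tends to zero faster than any power of $\Lambda$. The proof of $(i)$ applies equally to the sequence defined by the genus.

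Whether a Ljusternik--Schnirelmann sequence exhausts a nonlinear spectrum is a classical question. For problems of $p$-Laplacian type, counterexamples were given by Binding and Rynne \cite{BiRy} with suitable potentials, by Brasco and Franzina \cite{BrFr} on disconnected sets, and by Bobkov \cite{Bo} on rectangles close to a square with $p$ close to $2$. Problem \eqref{EV} has no coefficient, domain, or exponent that could be adjusted.

Finally we consider solutions with prescribed energy of the equation
\begin{equation} \label{PE}
- \Delta u + \left(\frac{1}{4 \pi |x|} \star u^2\right) u = \lambda\, |u| u + \vartheta\, |u|^{q-2}\, u \quad \text{in } \R^3,
\end{equation}
where $q \in (18/7,6) \setminus \set{3}$ and $\vartheta = \pm 1$. Its energy is $I(u) - \lambda J(u) - (\vartheta/q) \int |u|^q\, dx$. For each $c$ with $\vartheta\, (q - 3)\, c > 0$, Perera and Silva \cite{PeSi} constructed minimax values $\lambda_{c,k} \nearrow \infty$ of $\lambda$ for which \eqref{PE} has a solution with energy $c$, and proved that $\lambda_{c,k} \to \lambda_k$ as $|c|^{q-3} \to 0$. These curves account for only a small part of the solution set.

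\begin{theorem} \label{T3}
Let $\Lambda$ be sufficiently large and let $\vartheta\, (q - 3)\, c > 0$. If $|c|^{q-3}$ is sufficiently small, depending on $\Lambda$ and $q$, then equation \eqref{PE} has a solution in $E_r$ with energy $c$ for at least $\exp(\Lambda^\delta)$ values of $\lambda \in (0,\Lambda]$. At most $C \Lambda$ of these values belong to the sequence $(\lambda_{c,k})$.
\end{theorem}

The new eigenfunctions consist of a core surrounded by $N$ thin spherical shells, where $N$ is a small power of $\lambda$. The signs of the shells are arbitrary, and the $2^{N-1}$ sign patterns give energies that differ by exponentially small but nonzero amounts. We never determine the shape of the core. It is produced by a minimax argument, and an a priori estimate (Lemma \ref{core}) shows that it joins the shells smoothly. The monotonicity of minimax values then turns distinct energies into distinct eigenvalues.

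Several ingredients have well-known antecedents. Solutions concentrating on spheres go back to Ambrosetti et al.\ \cite{AmMaNi}, and for Schr\"odinger--Poisson systems to D'Aprile and Wei \cite{DAWe} and Ruiz \cite{Ru2} (see also Malchiodi et al.\ \cite{MaNiWe} for multiple layers). Treating the position of a node as a variable is due to Nehari \cite{Ne}. The use of analyticity to count critical values is in the spirit of Fu\v{c}\'{\i}k et al.\ \cite{FNSS}. The proof of simplicity starts from the classical principle that minimizers do not cross, and then uses two linear equations hidden in \eqref{EV} (see \eqref{vw}).

We prove the necessary auxiliary results in Section \ref{S2} and deduce Theorems \ref{T1}--\ref{T3} in Section \ref{S3}.

\section{Auxiliary results} \label{S2}

After reducing \eqref{EV} to a system of ordinary differential equations, we study in turn the set of eigenpairs, the first eigenfunctions, and the index of sublevel sets. The last two subsections contain the construction of the new eigenfunctions.

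\subsection{Formulation of the problem}

We will use the following known facts.

\begin{theorem}[{\cite[Theorem 2.10, Section 3.1, and Lemma 3.2]{MePe}}] \label{known}
\hfill
\begin{enumroman}
\item Every solution of \eqref{EV} satisfies $I(u) = \lambda J(u)$, and $\lambda_1 = \min_\M 1/J > 0$.
\item If $\lambda_k = \lambda_{k+1}$, then the set of associated eigenfunctions on $\M$ has index at least $2$.
\item If $u_j \rightharpoonup u$ in $E_r$ and $I'(u_j)(u_j - u) \to 0$, then a subsequence converges strongly to $u$.
\end{enumroman}
\end{theorem}

For $u \in E_r$ and $r = |x|$, set
\[
y = ru, \qquad m(r) = \int_0^r y^2\, dt, \qquad \phi(r) = \int_0^\infty \frac{y^2(t)}{\max \set{r,t}}\, dt, \qquad z = r \phi.
\]
By Newton's theorem, $\phi$ is the convolution in \eqref{EV}. We have $\phi' = - m/r^2$, and \eqref{EV} becomes
\begin{equation} \label{sys}
ry'' = (z - \lambda |y|)\, y, \qquad rz'' = - y^2, \qquad z - rz' = m.
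\end{equation}
Eigenfunctions are of class $C^2$ by elliptic regularity. By uniqueness for the initial value problem, they satisfy $u(0) \ne 0$ and have only simple zeros. Let
\[
T = \int_0^\infty y'^2\, dr, \qquad V = \int_0^\infty \frac{my^2}{r}\, dr = \frac{1}{2} \int_0^\infty \frac{m^2}{r^2}\, dr, \qquad P = \int_0^\infty \frac{|y|^3}{r}\, dr,
\]
so that
\begin{equation} \label{energy}
I(u) - \lambda J(u) = 4 \pi \left(\frac{T + V}{2} - \frac{\lambda P}{3}\right).
\end{equation}
Testing \eqref{EV} with $u$ gives $T + 2V = \lambda P$. So by Theorem \ref{known} $(i)$, eigenfunctions satisfy
\begin{equation} \label{TVP}
T = V, \qquad \lambda P = 3V.
\end{equation}

\begin{lemma} \label{decay}
The set of solutions $(\lambda,u) \in (0,\Lambda] \times \M$ of \eqref{EV} is compact. There are $R, C > 0$ such that all of them satisfy $y \ne 0$ and $|y| + |y'| \le C e^{- \sqrt{r}/C}$ on $[R,\infty)$.
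\end{lemma}

\begin{proof}
Compactness follows from Theorem \ref{known} $(iii)$ and the compact embedding in $L^3(\R^3)$. So, uniformly on this set, $m(r) \ge C^{-1}$ for large $r$ and $\norm{y'}_{L^2(r,\infty)} \to 0$ as $r \to \infty$. Since $z(r) \ge m(2r)/2$ and
\[
y(r)^2 \le m(2r)/r + 2\, m(2r)^{1/2} \norm{y'}_{L^2(r,\infty)},
\]
it follows that $y/z \to 0$ uniformly. Hence $y'' = Qy$ with $Q \ge 1/(Cr)$ on a fixed interval $[R,\infty)$. If $yy' \ge 0$ at some point of this interval, then $|y|$ is convex and increasing from there on, contradicting $y' \in L^2$. So $yy' < 0$, and $y \to 0$ since $\int^\infty Q = \infty$. Comparison with $e^{- \sqrt{r}/C}$ gives the bound on $y$. Then $z$ is bounded, and integrating \eqref{sys} gives the bound on $y'$.
\end{proof}

\subsection{Analyticity of the set of eigenpairs}

After a scaling and a change of sign, an eigenfunction satisfies $u(0) = 1$. It is then determined by $a = \phi(0)$ and $\lambda$. Let $\A \subset \R^2$ be the set of all pairs $(a,\lambda)$ that arise in this way. By elliptic estimates, $u(0)$ and $\phi(0)$ are continuous on the compact set in Lemma \ref{decay}. So $\A \cap \set{\lambda \le \Lambda}$ is compact, and the decay in that lemma is also uniform in the normalization $u(0) = 1$.

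\begin{proposition} \label{analytic}
Near each of its points, $\A$ is the common zero set of two real analytic functions. Along an analytic arc in $\A$, the eigenfunction is a $C^1$ function of the parameter with values in $H^1(\R^3)$.
\end{proposition}

\begin{proof}
Let $(a_0,\lambda_0) \in \A$ correspond to $(y_0,z_0)$ and let $R$ be large. We take $y_0 > 0$ on $[R,\infty)$, the other sign being symmetric. For $(a,\lambda)$ near $(a_0,\lambda_0)$, solve \eqref{sys} on $[0,R]$ with $u(0) = 1$ and $\phi(0) = a$. Near the origin this is the Volterra system
\[
u(r) = 1 + \int_0^r t \Big(1 - \frac{t}{r}\Big) (\phi - \lambda u)\, u\, dt, \qquad \phi(r) = a - \int_0^r t \Big(1 - \frac{t}{r}\Big) u^2\, dt,
\]
whose solution is analytic in $(a,\lambda)$. Between consecutive zeros of $y$ the system \eqref{sys} is analytic. The zeros are finite in number and simple, so they depend analytically on $(a,\lambda)$ by the implicit function theorem. Hence so does $(y,y',z,z')(R)$.

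On $[R,\infty)$ consider the problem
\[
ry'' = (z - \lambda y)\, y, \qquad y(R) = \eta, \qquad z(r) = \zeta + \int_R^\infty \big(\min \set{r,t} - R\big)\, \frac{y^2(t)}{t}\, dt
\]
in the space $\mathcal B$ of continuous functions with $\sup r^2 |y| < \infty$. For large $R$, the operator $- r\, d^2/dr^2 + z_0(R)$ with the Dirichlet condition at $R$ has an inverse on $\mathcal B$ of norm at most $2/z_0(R)$, by comparison with $r^{-2}$. The other terms of the linearization at $y_0$ tend to zero in operator norm as $R \to \infty$ by Lemma \ref{decay}. So for $R$ large and $(\eta,\zeta,\lambda)$ near $(y_0(R),z_0(R),\lambda_0)$, there is a unique solution near $y_0$, and it is analytic in $(\eta,\zeta,\lambda)$. It is positive by the maximum principle, and $y' \in \mathcal B$ and $z'(R)$ are also analytic in $(\eta,\zeta,\lambda)$.

Take for $(\eta,\zeta)$ the values of $(y,z)(R)$ given by the solution on $[0,R]$. Matching $y'(R)$ and $z'(R)$ gives two analytic equations for $(a,\lambda)$, and each of their solutions gives an eigenfunction. Conversely, the eigenfunctions corresponding to nearby points of $\A$ are close to $y_0$ in $\mathcal B$ by the uniform decay, so these points solve the two equations. The last assertion follows from the construction since the right-hand side of \eqref{sys} is $C^1$.
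\end{proof}

\subsection{First eigenfunctions}

We have $I - \lambda_1 J \ge 0$, and the nontrivial zeros of this functional are the eigenfunctions associated with $\lambda_1$. If $u$ is one of them, then so is $|u|$, and hence $u$ has no zeros. Minimizing $I/J$ over the multiples of a function shows that $\lambda_1 = \min 3 \sqrt{TV}/P$. For $u = e^{-r}$ we have $T = 1/4$, $V = 5/256$, and $P = 2/27$. On the other hand, $P = - \int_0^\infty |u|'\, m\, dr \le \sqrt{2TV}$. So
\begin{equation} \label{l1}
4 < \frac{9}{2} \le \lambda_1^2 \le \frac{32805}{4096} < \frac{49}{6}.
\end{equation}

\begin{lemma} \label{Theta}
Let $u > 0$ be an eigenfunction associated with $\lambda = \lambda_1$ and let
\[
Q(r) = \int_0^r \left(\frac{3 \lambda y^3}{t} - \frac{9m^2}{2t^2}\right) dt.
\]
Then $Q(\infty) = 0$ and
\[
\Theta := Q - \frac{\lambda}{2}\, y^3 - \frac{3 \lambda}{2}\, mu - \frac{3m^2}{2r} > 0 \quad \text{on } (0,\infty).
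\]
\end{lemma}

\begin{proof}
By \eqref{l1}, $\lambda = \alpha + \beta$ with $\alpha \beta = 1$ and $1 < \alpha/\beta < 6$. Set $v = \alpha y - z$ and $w = z - \beta y$. Then \eqref{sys} gives
\begin{equation} \label{vw}
v'' + \alpha uv = 0, \qquad w'' + \beta uw = 0, \qquad v + w = (\alpha - \beta)\, y > 0.
\end{equation}
Both functions vanish at $0$, and $v < 0 < w$ for large $r$. If $w < 0$ between two of its zeros, then $v > 0$ there, contradicting the Sturm comparison theorem. So $w$ is positive, and hence concave and increasing, on $(0,\infty)$.

We claim that $v$ has no positive zero at which $v' > 0$. Suppose it has one, which we may take to be $r = 1$ by scaling. Let $r_- \in [0,1)$ and $r_+ \in (1,\infty)$ be the adjacent zeros. Set $U = \alpha u$, $K = U(1)$, and $\sigma = w'(1)/w(1) \in (0,1)$. By \eqref{vw}, $U = K\, (v + w)/(w(1)\, r)$, so
\[
U \le K \left(\frac{1 - \sigma}{r} + \sigma\right) \text{ on } (r_-,1), \qquad U \ge \frac{K}{r} \text{ on } (1,r_+).
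\]
Every $\xi \in H^1_0(0,1)$ satisfies $9 \int \xi^2 \le \int \xi'^2$ and $3 \int \xi^2/r \le \int \xi'^2$. The second inequality holds because $g = r\, (1 - r)(2 - r)$ is positive and satisfies $- g'' \ge 3g/r$ on $(0,1)$. Since $\int_{r_-}^1 v'^2 = \int_{r_-}^1 Uv^2$, it follows that
\[
K \ge \frac{9}{3 - 2 \sigma} \ge \max \set{8 \sigma,9 \sigma^2}.
\]
Integrating the equation for $w$ over $(1,r_+)$ gives $\int_1^{r_+} U \le 6 \sigma$. So $K \log r_+ \le 6 \sigma$ and hence $r_+ \le e^{3/4}$. On the other hand, let $\kappa = \sqrt{K/r_+}$ and let $\theta$ be the Pr\"ufer angle defined by $\tan \theta = \kappa v/v'$. On $(1,r_+)$,
\[
\theta' = \kappa \cos^2 \theta + (U/\kappa) \sin^2 \theta \le U/\kappa,
\]
and $\theta$ increases by $\pi$. So $\pi \kappa \le 6 \sigma$ and hence $r_+ \ge \pi^2/4 > e^{3/4}$, a contradiction.

Thus $v > 0$ on some interval $(0,r_0)$, possibly empty, and $v < 0$ on $(r_0,\infty)$. On $(0,r_0)$ the quotient $v/w$ is decreasing since $(w^2\, (v/w)')' = - (\alpha - \beta)\, uvw$. The function $\psi = 2 \phi - \lambda u = (w - v)/r$ satisfies
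\[
(r^2 \psi')' = yw\, (\alpha v/w - \beta).
\]
So $(r^2 \psi')'$, and hence also $\psi'$, has at most one positive zero, and can change sign only from positive to negative. Moreover, $r^2 \psi' \to - 2m(\infty) < 0$. Differentiating $\Theta$ gives
\[
\Theta' = \frac{3}{2}\, (m + ry^2)\, \psi'.
\]
Finally $Q(\infty) = 3 \lambda P - 9V = 0$ by \eqref{TVP}, so $\Theta(0) = \Theta(\infty) = 0$. It follows that $\Theta > 0$.
\end{proof}

\subsection{Index of sublevel sets}

\begin{proposition} \label{index}
There is a $C_\ast \ge 1$ such that for each $\lambda \ge 1$, the set $\set{u \in E_r \setminus \set{0} : I(u) \le \lambda J(u)}$ has an odd continuous map into $\R^d \setminus \set{0}$ for some $d \le C_\ast \lambda$.
\end{proposition}

\begin{proof}
Define $X_0 = \lambda^{-2}$ and $X_{j+1} = (1 + h_j)\, X_j$, where
\[
h_j = \min \set{1,\, \max \set{\lambda^{-1/2} X_j^{-1/4},\, X_j^{1/2}/(4 \lambda^2)}},
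\]
and let $n$ be the first index with $X_n \ge (8 \lambda)^4$. An interval $[X,2X)$ contains at most $C\, (1 + \min \set{\lambda^{1/2} X^{1/4},\lambda^2 X^{-1/2}})$ of the $X_j$. The two terms in the minimum both equal $\lambda$ at $X = \lambda^2$, so summing over dyadic $X$ gives $n + 1 \le C_\ast \lambda$.

For $u \ne 0$, the function $rm(r)$ is unbounded, and strictly increasing where it is positive. So the equation $\rho_j\, m(\rho_j) = X_j$ defines even continuous functions $\rho_j$ of $u$, and $u \mapsto (y(\rho_0),\dots,y(\rho_n))$ is odd and continuous. Suppose this map vanishes at $u$. We partition $(0,\infty)$ into intervals $\Delta$ and show that
\begin{equation} \label{local}
\lambda P_\Delta \le T_\Delta + V_\Delta,
\end{equation}
where the subscript indicates integration over $\Delta$. Then $I(u) > \lambda J(u)$ by \eqref{energy}, which proves the proposition. Write $m_\Delta = \int_\Delta y^2$.

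On $\Delta = (0,\rho_0)$ we have $y^2 \le r\, T_\Delta$, so $P_\Delta \le T_\Delta \int_\Delta |y| \le X_0^{1/2}\, T_\Delta$, which gives \eqref{local}.

On $\Delta = (\rho_j,\rho_{j+1})$, with $a = \rho_j$, we have $|\Delta| \le h_j a$, $m_\Delta \le h_j\, m(a)$, and $V_\Delta \ge m(a)\, m_\Delta/(2a)$. Since $y(a) = 0$, both $y^2 \le |\Delta|\, T_\Delta$ and $y^2 \le 2 \sqrt{m_\Delta T_\Delta}$ hold on $\Delta$. They give, respectively,
\[
P_\Delta \le h_j^2\, X_j^{1/2}\, T_\Delta, \qquad P_\Delta \le \frac{\sqrt{2}}{a}\, m_\Delta^{5/4}\, T_\Delta^{1/4} \le 2^{5/4}\, h_j^{1/2}\, X_j^{-1/4}\, V_\Delta^{3/4}\, T_\Delta^{1/4}.
\]
By the choice of $h_j$ and Young's inequality, one of these implies \eqref{local}.

Finally we divide $(\rho_n,\infty)$ into intervals $\Delta = (a,2a)$. Here $y^2 \le m_\Delta/a + 2 \sqrt{m_\Delta T_\Delta}$, $V_\Delta \ge m(2a)\, m_\Delta/(4a)$, and $a\, m(2a) \ge X_n$. So
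\[
P_\Delta \le 4 X_n^{-1/2}\, V_\Delta + 4 X_n^{-1/4}\, V_\Delta^{3/4}\, T_\Delta^{1/4} \le (T_\Delta + V_\Delta)/\lambda. \qedhere
\]
\end{proof}

For upper bounds we will use the unit $L^2$-sphere $\mathcal S_k$ in the span of the functions $\mathbf 1_{[1/2,1]}(r) \sin 2 \pi jr,\, 1 \le j \le k$. It has index $k$, and
\begin{equation} \label{test}
T \le 4 \pi^2 k^2, \quad V \le 1, \quad P \ge 1 \qquad \forall y \in \mathcal S_k.
\end{equation}

\subsection{Chains of shells}

In the rest of this section we set $\eps = \lambda^{-2}$ and write $y, z, \phi, m$ for $\lambda^{-3} y$, $\lambda^{-4} z$, $\lambda^{-4} \phi$, $\lambda^{-4} m$. Then \eqref{sys} becomes
\begin{equation} \label{syse}
\eps^2 ry'' = (z - |y|)\, y, \qquad \eps m' = y^2, \qquad z - rz' = m, \qquad z = r \phi,
\end{equation}
and
\[
I(u) - \lambda J(u) = 4 \pi \lambda^8 \int_0^\infty \LL\, dr, \qquad \LL = \frac{1}{\eps} \left(\frac{\eps^2 y'^2}{2} + \frac{my^2}{2r} - \frac{|y|^3}{3r}\right).
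\]
Differentiation shows that solutions of \eqref{syse} satisfy the local Poho\v{z}aev identity
\begin{equation} \label{Poh}
3 \LL = \Pi', \qquad \Pi = \eps yy' + \frac{\eps r y'^2}{2} - \frac{1}{\eps} \left(\frac{zy^2}{2} - \frac{|y|^3}{3}\right) - \frac{mz'}{2}.
\end{equation}
Below, $N$ is a large integer and $C$ denotes constants that are independent of $N$, $\eps$, and the parameters $R$ and $S$ introduced later.

We begin with a finite dimensional model of $N$ shells around a unit charge. The function $W(t) = \frac{3}{2} \operatorname{sech}^2(t/2)$ satisfies $- W'' + W = W^2$, $\int W^2 = 6$, $\int W'^2 = 6/5$, and $\int W^3 = 36/5$. For $p = (m_1,\dots,m_N,r_1,\dots,r_N)$ with positive entries, set
\[
M_j = 1 + \sum_{i > j} m_i, \quad \omega_j = \sum_{i \le j} \frac{m_i}{r_i}, \quad \nu_j = \bigg(\frac{m_j}{6r_j^2}\bigg)^{2/3}, \quad Y_{j,p}(t) = r_j \nu_j\, W(\sqrt{\nu_j}\, t).
\]
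Then $Y = Y_{j,p}$ satisfies $- Y'' + \nu_j Y = Y^2/r_j$, $\int Y^2 = m_j$, and $\int (Y'^2/2 - Y^3/(3r_j)) = - 3m_j \nu_j/10$. So the energy of the model is
\[
\F(p) = \sum_{j=1}^N \left(\frac{M_{j-1}^2 - M_j^2}{4r_j} - \frac{3}{10}\, m_j \nu_j\right).
\]

\begin{lemma} \label{model}
$\F$ has a critical point $\bar p$ with the following properties, where bars denote values at $\bar p$.
\begin{enumroman}
\item $\bar r_N < \dots < \bar r_1 < 1/2$, and $\bar m_j$, $\bar r_j$, $\bar \nu_j$, $\bar r_j - \bar r_{j+1}$, and $\F(\bar p)$ all lie in $[N^{-C},N^C]$. Moreover, $1 + \bar \omega_N \bar r_N = \bar r_N \bar \nu_N = 5/(4 - e_N)$ with $1/(CN) \le e_N \le 1$.
\item $D^2 \F(\bar p)$ has an inverse of norm at most $N^C$.
\item With $\bar \phi(r) = 1/r + \sum_j \bar m_j/\max \set{r,\bar r_j}$, the numbers
\[
d_j = \int_{\bar r_{j+1}}^{\bar r_j} \bar \phi^{1/2}\, dr, \quad 1 \le j \le N - 1
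\]
satisfy $d_j \ge N^{-C}$ and $d_j - d_{j+1} \ge N^{-C}$.
\end{enumroman}
\end{lemma}

\begin{proof}
The equations $\partial_{r_j} \F = 0$ and $\partial_{m_j} \F = 0$ are
\begin{equation} \label{crit}
M_{j-1} + M_j = \frac{8}{5}\, r_j \nu_j, \qquad \nu_j = \omega_j + \frac{M_j}{r_j}.
\end{equation}
The function $h(e) = e\, (4 + e)/\sqrt{1 - e}$ is an increasing bijection from $[0,1)$ onto $[0,\infty)$. Define $e_1 = 1$ and $h(e_{j+1}) = e_j\, (4 - e_j)/\sqrt{1 + e_j}$. Then $e_j$ decreases strictly to $0$ and $e_{j+1} = e_j - 3e_j^2/2 + O(e_j^3)$. So $e_j$ and $e_j - e_{j+1}$ are comparable to $j^{-1}$ and $j^{-2}$, respectively. Define $\bar p$, omitting the bars in this proof, by
\[
M_N = 1, \qquad M_{j-1} = \frac{4 + e_j}{4 - e_j}\, M_j, \qquad r_j = \frac{e_j^2\, (4 - e_j)}{1125\, M_j}.
\]
Then $r_j \nu_j = 5M_j/(4 - e_j)$, which gives the first equation in \eqref{crit}. Moreover,
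\[
\nu_j - \frac{M_j}{r_j} = \frac{1125\, M_j^2\, (1 + e_j)}{e_j^2\, (4 - e_j)^2}, \qquad \nu_j - \frac{M_{j-1}}{r_j} = \frac{1125\, M_{j-1}^2\, (1 - e_j)}{e_j^2\, (4 + e_j)^2}.
\]
The second quantity vanishes for $j = 1$, and its value at $j + 1$ equals the value of the first at $j$. So the first equals $\omega_j$ by induction, and \eqref{crit} holds.

These formulas also give
\[
x_j^- := \frac{\omega_j r_{j+1}}{M_j} = \frac{1 - e_{j+1}}{4 + e_{j+1}} < \frac{1 + e_j}{4 - e_j} = \frac{\omega_j r_j}{M_j} =: x_j^+.
\]
Since $\sum_{j \le N} e_j \le C \log N$, we have $M_0 \le N^C$, and $(i)$ follows except for the lower bound on $\F(\bar p)$. On $(r_{j+1},r_j)$ we have $\bar \phi = \omega_j + M_j/r$, so
\[
d_j = \frac{h(e_{j+1})}{\sqrt{1125}} \int_{x_j^-}^{x_j^+} \sqrt{1 + 1/x}\, dx.
\]
The intervals $(x_j^-,x_j^+)$ decrease with $j$ and have length at least $e_j/4$, and $h' \ge 4$. This gives $(iii)$.

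The $j$th term of $\F$ has the form $A/r_j - B/r_j^{4/3}$ with $A, B > 0$. Its critical point in $r_j$ is a maximum with second derivative $- A/(3r_j^3)$, and the maximum value is a fixed positive multiple of $(M_{j-1} + M_j)^4/(M_{j-1} - M_j)$. This gives the lower bound on $\F(\bar p)$. The Hessian of $(a,b) \mapsto a^4/b$ is positive definite for $a, b > 0$, with determinant $8a^6/b^4$. So in the variables $(M_0,\dots,M_{N-1},r_1,\dots,r_N)$, the $r$-block of $D^2 \F(\bar p)$ is at most $- N^{-C}$ and its Schur complement is at least $N^{-C}$. All entries are bounded by $N^C$, so $(ii)$ follows.
\end{proof}

The next lemma is all that we need to know about the core. It says that a solution with a steep enough zero near $\bar r_N$ would oscillate so densely to the left of that zero as to use up more than the available charge.

\begin{lemma} \label{core}
Let $\ell = N^{-C_0}$, with the constant $C_0$ sufficiently large, let $\eps \le \ell$, and let $\bar r_N/2 \le R \le \bar r_N$. Then \eqref{syse} has no solution on $(0,R]$ with $m \ge 0$, $m(R) = 1$, $y(R) = 0$, and
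\begin{equation} \label{wall}
z(R) \ge \frac{5}{4} \left(1 + \frac{e_N}{8}\right), \qquad \eps\, |y'(R)| \ge e^{- \sqrt{\ell}/\eps}.
\end{equation}
\end{lemma}

\begin{proof}
Suppose there is one. Let $Z = z(R)$ and $\Delta = [(1 - e_N/16)\, R,R]$. Since $z$ is concave and $z'(R) > 0$, $z$ is increasing, while $\phi = z/r$ is nonincreasing. So on $\Delta$ we have $z \ge \max \set{5/4,Z/2}$, $\phi(R) \le \phi \le 2 \phi(R)$, and $\sigma := rz'/z = 1 - m/z \ge 1/5$. The function $w = y/z$ satisfies
\[
\eps^2 \left(w'' + \frac{2z'}{z}\, w'\right) = \phi\, (w - |w| w + \eps w^3).
\]
Therefore
\[
H := \frac{\eps^2 w'^2}{2 \phi} - \frac{w^2}{2} + \frac{|w|^3}{3} - \frac{\eps w^4}{4} \quad \text{satisfies} \quad H' = - \frac{\eps^2 w'^2}{2z}\, (5 \sigma - 1) \le 0 \quad \text{on } \Delta.
\]
In particular, $H \ge H(R) = \eps^2 R\, y'(R)^2/(2Z^3) > 0$. Set $L = \log\, (2 + 1/H(R))$. Where $|w| \le 1$,
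\begin{equation} \label{speed}
2H + w^2/3 \le \eps^2 w'^2/\phi \le 2H + 2.
\end{equation}
So $w$ is strictly monotone on each component of $\Delta \cap \set{|w| < 1}$, and each component has length at most $C \eps L/\sqrt{\phi(R)}$.

On a component that contains no endpoint of $\Delta$, $w$ runs through all of $(-1,1)$. Let $\rho$ be its last point with $|w| = 1/2$ and let $b = \eps/\sqrt{\phi(R)\, (1 + H(\rho))}$. By \eqref{speed} and the monotonicity of $H$, the part to the right of $\rho$ has length at least $b/C$, and the part to the left has length at most $CLb$. So the mean of $w^2$ over such a component is at least $1/(CL)$. Hence
\[
1 \ge \frac{1}{\eps} \int_\Delta z^2 w^2\, dr \ge \frac{Z^2}{C \eps L} \bigg(|\Delta| - \frac{C \eps L}{\sqrt{\phi(R)}}\bigg).
\]
We have $\phi(R) \ge Z \ge 1$, and $\eps L \le 2 \sqrt{\ell} + C \eps \log\, (NZ)$ by \eqref{wall}. So
\[
|\Delta| \le C \eps L/\sqrt{Z} \le C\, \big(\sqrt{\ell} + \ell \log N\big).
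\]
But $|\Delta| \ge N^{-C}$ by Lemma \ref{model}, and none of these constants depends on $C_0$. This is a contradiction for large $C_0$.
\end{proof}

We now fix $C_0$ so large that Lemma \ref{core} holds, the intervals $[\bar r_j - 4 \ell,\bar r_j + 4 \ell]$ are disjoint subsets of $(0,1)$, and
\begin{equation} \label{ell}
\ell^{1/4}\, \bar \nu_N \le \min \set{e_N,d_{N-1}}.
\end{equation}
From now on $C$ may depend on $C_0$. We assume that $\eps \le N^{-C_1}$, where the constant $C_1$ is chosen last and is sufficiently large. Set $R_0 = \bar r_N - 2 \ell$ and $R_1 = \bar r_N - \ell$.

For $0 < R < R_1$, let $\HH_R$ be the Hilbert space of functions on $[R,\infty)$ with $y(R) = 0$ and
\[
\norm{y}^2 = \frac{1}{\eps} \int_R^\infty \varrho \left(\eps^2 y'^2 + \frac{y^2}{r}\right) dr < \infty, \qquad \varrho(r) = \max \set{1,r}^2.
\]
Since $\varrho \ge r$ and $y(r)^2 \le 2 \int_r^\infty |yy'|$, we have
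\begin{equation} \label{emb}
\frac{1}{\eps} \int_R^\infty y^2\, dr \le \norm{y}^2, \qquad \sup\, \max \set{1,r}^{3/4} |y(r)| \le \norm{y}.
\end{equation}
For $y \in \HH_R$, let $\OO_R(y) = \int_R^\infty \LL\, dr$, where now
\begin{equation} \label{outer}
m(r) = 1 + \frac{1}{\eps} \int_R^r y^2\, dt, \qquad \phi(r) = \frac{1}{r} + \frac{1}{\eps} \int_R^\infty \frac{y^2(t)}{\max \set{r,t}}\, dt.
\end{equation}
Critical points of $\OO_R$ solve \eqref{syse} on $(R,\infty)$. For $S \subset \set{1,\dots,N - 1}$, define signs $s_j = \pm 1$ by requiring that $s_N = 1$ and that $s_j \ne s_{j+1}$ if and only if $j \in S$.

\begin{proposition} \label{chain}
For each $S$ and each $R \in (0,R_1)$, $\OO_R$ has a critical point $y_S$ such that $f_S(R,\eps) = \OO_R(y_S)$ has the following properties.
\begin{enumroman}
\item $f_S$ is of class $C^1$, $N^{-C} \le f_S \le N^C$, and $\partial_R f_S = \eps\, y_S'(R)^2/2$.
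\item If $R \ge R_0$, then $y_S$ satisfies \eqref{wall}.
\item If $S \ne S'$, then for each $\eps$ the function $f_S(\cdot,\eps) - f_{S'}(\cdot,\eps)$ has a constant sign and is bounded away from zero on $(0,R_1)$.
\end{enumroman}
\end{proposition}

\begin{proof}
\emph{Step 1: Coordinates.} Let $\chi$ be a smooth even cutoff function that equals $1$ on $[-1,1]$ and is supported in $[-2,2]$. Set $\chi_j(x) = \chi(8\, (x - \bar r_j)/\ell)$, $\widetilde \chi_j(x) = \chi(4\, (x - \bar r_j)/\ell)$, and $t_j = (x - \bar r_j)/\eps$. For $p$ near $\bar p$, let
\[
v_p(x) = \sum_j s_j\, \chi_j(x)\, Y_{j,p}(t_j), \qquad \tau_p(x) = x + \sum_j\, (r_j - \bar r_j)\, \widetilde \chi_j(x).
\]
Let $\ZZ$ be the subspace of all $\zeta \in \HH_R$ that are $L^2$-orthogonal to the $2N$ functions $\chi_j Y_{j,\bar p}(t_j)$ and $\chi_j Y_{j,\bar p}'(t_j)$. We look for $y_S$ in the form $(v_p + \zeta) \circ \tau_p^{-1}$ with $\zeta \in \ZZ$. Writing $v = v_p + \zeta$, its energy is
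\[
\K(\zeta,p) = \frac{1}{\eps} \int_R^\infty \left[\frac{\eps^2 v'^2}{2 \tau_p'} + \frac{\tau_p'}{\tau_p} \left(\frac{v^2}{2} \Big(1 + \frac{1}{\eps} \int_R^x \tau_p'\, v^2\Big) - \frac{|v|^3}{3}\right)\right] dx.
\]
Define
\[
\G(\zeta,p) = \big(\partial_\zeta \K(\zeta,p)[\varrho\, \cdot\,],\ \partial_p \K(\zeta,p)\big) \in \ZZ^\ast \times \R^{2N},
\]
where the first component is given by the integral formula for $\partial_\zeta \K$. It is well defined by \eqref{emb} and the bound $r \phi \le m(\infty)$. In these coordinates, differentiation in $p$ costs no power of $\eps$. By \eqref{emb}, on a ball of radius $N^{-C}$ around $(0,\bar p)$, the $C^{2,1}$-norm of $\K$ and the $C^{1,1}$-norm of $\G$ are at most $N^C$.

\emph{Step 2: Estimates at $(0,\bar p)$.} On the support of $\chi_j$ we have $\tau_p = r_j + \eps t_j$. The profiles $Y_{j,p}$ and their derivatives in $t$ and $p$ are bounded by $N^C \exp(- N^{-C} |t|)$. So replacing $r_j + \eps t_j$ by $r_j$ and removing the cutoffs gives
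\[
\K(0,p) = \F(p) + O(\eps N^C),
\]
and the same estimate holds for two derivatives in $p$. Similarly, the potential \eqref{outer} of $v_p \circ \tau_p^{-1}$ at $r_j + \eps t_j$ is $\omega_j + M_j/r_j + O(\eps N^C (1 + |t_j|))$, also after one derivative in $p$. So the equation for $Y_{j,p}$ gives
\[
\partial_\zeta \K(0,p)[\varrho \eta] = \sum_j \left(\omega_j + \frac{M_j}{r_j} - \nu_j\right) \frac{s_j}{\eps} \int \chi_j\, Y_{j,p}(t_j)\, \eta\, dx + O(\eps N^C) \norm{\eta},
\]
and this estimate holds for one derivative in $p$. For $\eta \in \ZZ$, both factors in each summand vanish at $\bar p$. Hence $\G(0,\bar p)$ and the off-diagonal blocks of $D \G(0,\bar p)$ are $O(\eps N^C)$.

With $v = v_{\bar p}$ and $\phi$ its potential, the quadratic form of the $\zeta$-block is
\[
\frac{1}{\eps} \int \left[\eps^2 \zeta'\, (\varrho \zeta)' + \Big(\phi - \frac{2 |v|}{x}\Big) \varrho \zeta^2\right] dx + \frac{2}{\eps^2} \iint \frac{(v \zeta)(x)\, (v \zeta)(x')}{\max \set{x,x'}}\, dx\, dx'.
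\]
The last term is nonnegative, and the term containing $\varrho'$ is $O(\eps) \norm{\zeta}^2$. We recall that
\[
\int_\R \big(\xi'^2 + \xi^2 - 2W \xi^2\big)\, dt \ge C^{-1} \norm{\xi}_{H^1(\R)}^2 \quad \text{whenever } \int_\R \xi W = \int_\R \xi W' = 0
\]
(see Weinstein \cite{We}). Take a partition of unity $\theta_0^2 + \dots + \theta_N^2 = 1$ with $|\theta_j'| \le C \eps^{-1/2}$ such that, for $j \ge 1$, $\theta_j = 1$ where $|x - \bar r_j| \le \sqrt{\eps}$ and $\theta_j = 0$ where $|x - \bar r_j| \ge 2 \sqrt{\eps}$. The localization error is $O(\eps) \norm{\zeta}^2$. On the support of $\theta_0$ we have $\phi - 2 |v|/x \ge 1/(2x)$. On the support of $\theta_j$,
\[
\phi - 2 |v|/x = \bar \nu_j\, \big(1 - 2W(\sqrt{\bar \nu_j}\, t_j)\big) + O(\sqrt{\eps}\, N^C),
\]
and $\theta_j \zeta$ satisfies the two orthogonality conditions up to $O(\eps N^C) \norm{\zeta}$. So the form is at least $N^{-C} \norm{\zeta}^2$.

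By the Lax--Milgram theorem and Lemma \ref{model} $(ii)$, $D \G(0,\bar p)$ has an inverse of norm at most $N^C$. The contraction mapping principle now gives a unique zero $\mathbf x_S = (\zeta,p)$ of $\G$ in a ball of radius $N^{-C}$ around $(0,\bar p)$, and
\begin{equation} \label{stab}
\norm{\zeta} + |p - \bar p| \le \eps N^C, \qquad \norm{\mathbf x - \mathbf x_S} \le N^C \norm{\G(\mathbf x)} \quad \text{for all $\mathbf x$ in this ball}.
\end{equation}

\emph{Step 3: Proof of $(i)$ and $(ii)$.} Let $y_S = (v_p + \zeta) \circ \tau_p^{-1}$. Since the first component of $\G$ vanishes, there are multipliers $a_j, b_j$ such that
\[
\OO_R'(y_S)[\eta \circ \tau_p^{-1}] = \frac{1}{\eps} \sum_j \int \chi_j\, \big(a_j Y_{j,\bar p}(t_j) + b_j Y_{j,\bar p}'(t_j)\big)\, \eta\, dx \quad \forall \eta \in \HH_R.
\]
In particular, $y_S$ is $C^2$. The equations $\partial_p \K = 0$ then say that this expression vanishes for
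\[
\eta = \partial_{m_j} v_p \quad \text{and} \quad \eta = \eps\, \partial_{r_j} v_p - \eps\, \widetilde \chi_j\, (v_p + \zeta)'/\tau_p'.
\]
Up to $O(\eps N^C)$ in $L^2(dx/\eps)$, these functions are $s_j \chi_j\, \partial_{m_j} Y_{j,\bar p}$ and $- s_j \chi_j Y_{j,\bar p}'$. By parity, the resulting linear system for the multipliers is diagonal up to $O(\eps N^C)$, with diagonal entries of absolute values $1/2$ and $\int Y_{j,\bar p}'^2 \ge N^{-C}$. So the multipliers vanish and $y_S$ is a critical point.

We have $f_S = \F(\bar p) + O(\eps N^C)$, which gives the bounds in $(i)$. For nearby values of $(R,\eps)$, identify the spaces $\ZZ$ by a change of variable supported near $R$ followed by a projection. The implicit function theorem and the uniqueness of $\mathbf x_S$ then show that $\mathbf x_S$ and $f_S$ are $C^1$. The formula for $\partial_R f_S$ is the usual one for the variation of a Dirichlet endpoint.

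By \eqref{stab} and \eqref{emb},
\begin{equation} \label{approx}
y_S = v_p \circ \tau_p^{-1} + O(\eps N^C), \qquad \phi = \bar \phi + O(\eps N^C) \quad \text{uniformly on } [R,\infty).
\end{equation}
Let $R \ge R_0$. Then $z(R) = 1 + \bar \omega_N R + O(\eps N^C)$, and the first inequality in \eqref{wall} follows from Lemma \ref{model} $(i)$ and \eqref{ell}. On $[R,r_N]$ we have $\eps^2 |y_S''| \le 4 \bar \nu_N |y_S|$, so
\[
N^{-C} \le |y_S(r_N)| \le \eps\, |y_S'(R)|\, \exp\big(6 \ell \sqrt{\bar \nu_N}/\eps\big).
\]
By \eqref{ell}, this gives the second inequality.

\emph{Step 4: The gaps between the shells.} Let $t_\ast > 0$ satisfy $W(t_\ast) = 1/2$, fix $j < N$, and set $a = r_{j+1} + \eps t_\ast/\sqrt{\nu_{j+1}}$ and $b = r_j - \eps t_\ast/\sqrt{\nu_j}$. On $[a,b]$ we have $\eps^2 y_S'' = Qy_S$ with $Q = \phi - |y_S|/r$. By \eqref{approx}, $Q$, $s_{j+1}\, y_S(a)$, and $s_j\, y_S(b)$ lie in $[N^{-C},N^C]$, and $\int_a^b |Q - \bar \phi| \le \eps N^C$.

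The solution of $\eps \kappa' = Q - \kappa^2$ with $\kappa(a) = Q(a)^{1/2}$ stays in $[N^{-C},N^C]$. With $\bar \kappa = \bar \phi^{1/2}$,
\[
\eps\, (\kappa - \bar \kappa)' + (\kappa + \bar \kappa)(\kappa - \bar \kappa) = Q - \bar \phi - \eps \bar \kappa',
\]
so $\int_a^b |\kappa - \bar \kappa| \le \eps N^C$. The function $g_+(r) = \exp(- \eps^{-1} \int_r^b \kappa)$ is an increasing solution of $\eps^2 g'' = Qg$. Starting from $b$ instead gives a decreasing solution $g_-$ with $g_-(a) = 1$. They satisfy $\eps |g_\pm'|/g_\pm \in [N^{-C},N^C]$ and
\[
\log g_+(r) = - \frac{1}{\eps} \int_r^{\bar r_j} \bar \kappa + O(N^C), \qquad \log g_-(r) = - \frac{1}{\eps} \int_{\bar r_{j+1}}^r \bar \kappa + O(N^C).
\]
Since $g_+(a)$ and $g_-(b)$ are exponentially small, $y_S = s_{j+1} A g_- + s_j B g_+$ with $A, B \in [N^{-C},N^C]$.

So if $j \in S$, then $y_S$ has exactly one zero $\rho_j$ in $[a,b]$, and
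\begin{equation} \label{zero}
\int_{\bar r_{j+1}}^{\rho_j} \bar \kappa = \frac{d_j}{2} + O(\eps N^C), \qquad \eps\, |y_S'(\rho_j)| = \exp\Big(- \frac{d_j}{2 \eps} + O(N^C)\Big).
\end{equation}
By \eqref{ell}, $\rho_j$ lies outside the supports of the $\widetilde \chi_i$. If $S'$ is another set, with signs $s_i'$, and $j \notin S'$, then the same representation for $y_{S'}$ gives
\begin{equation} \label{nonzero}
s_j'\, y_{S'}(\rho_j) = \exp\Big(- \frac{d_j}{2 \eps} + O(N^C)\Big).
\end{equation}

\emph{Step 5: Proof of $(iii)$.} First let $S' \subsetneq S$ and let $j = \max\, (S \setminus S')$. We claim that
\begin{equation} \label{split}
f_S - f_{S'} = \exp\Big(- \frac{d_j}{\eps} + O(N^C)\Big).
\end{equation}
Let $\iota$ be the function with values $\pm 1$ that equals $1$ near $R$ and jumps precisely at the zeros $\rho_i,\, i \in S \setminus S'$ of $y_S$. With $\mathbf x_S = (\zeta,p)$, we have $\iota \zeta \in \ZZ$ and $\norm{\iota \zeta} = \norm{\zeta}$, and $\iota y_S$ has the coordinates $\mathbf x = (\iota \zeta,p)$ for the sign pattern $S'$. Let $\K$ now denote the functional for $S'$. Then $\K(\mathbf x) = f_S$, $\partial_p \K(\mathbf x) = 0$, and integration by parts gives
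\[
\partial_\zeta \K(\mathbf x)[\eta] = - 2 \eps \sum_{i \in S \setminus S'} s_i'\, |y_S'(\rho_i)|\, \eta(\rho_i).
\]
So $\norm{\mathbf x - \mathbf x_{S'}} \le \exp(- d_j/(2 \eps) + N^C)$ by \eqref{stab} and \eqref{zero}. Since $D \K(\mathbf x_{S'}) = 0$ and $\K$ is $C^{2,1}$, the trapezoidal rule gives
\begin{align*}
f_S - f_{S'} & = \frac{1}{2}\, D \K(\mathbf x)[\mathbf x - \mathbf x_{S'}] + O\big(N^C \norm{\mathbf x - \mathbf x_{S'}}^3\big)\\
& = \sum_{i \in S \setminus S'} \eps\, |y_S'(\rho_i)|\, s_i'\, y_{S'}(\rho_i) + O\Big(\exp\Big(- \frac{3d_j}{2 \eps} + N^C\Big)\Big).
\end{align*}
All the summands are positive, and \eqref{split} follows from \eqref{zero} and \eqref{nonzero}.

If neither of $S$ and $S'$ contains the other, we apply \eqref{split} to $f_S - f_{S \cap S'}$ and $f_{S'} - f_{S \cap S'}$. The two indices $j$ are different. So by Lemma \ref{model} $(iii)$, one of these differences is more than twice the other for all $R$.
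\end{proof}

\subsection{Minimax critical values}

We now fill in the core. Let $\mathcal S = \set{v \in H^1_0(0,1) : \int_0^1 v^2 = 1}$. For $v \in \mathcal S$, the function $y(r) = \sqrt{\eps/R}\; v(r/R)$ on $(0,R)$ has $m(R) = 1$, and its energy is
\[
\E(v,R) := \int_0^R \LL\, dr = \frac{\eps^2}{2R^2}\, T(v) + \frac{1}{2R}\, V(v) - \frac{\sqrt{\eps}}{3R^{3/2}}\, P(v).
\]
Fix a smooth nondecreasing function $B$ on $(0,R_1)$ that vanishes on $(0,R_0]$ and tends to infinity at $R_1$. Set
\[
F_S(v,R;\eps) = \E(v,R) + f_S(R,\eps) + B(R), \quad (v,R) \in \mathcal S \times (0,R_1).
\]

\begin{lemma} \label{match}
If $(v,R)$ is a critical point of $F_S(\cdot\,;\eps)$ with critical value $0$, then $R < R_0$ and $\eps^{-1/2} \in \Sigma$.
\end{lemma}

\begin{proof}
Let $y$ be the above function on $(0,R)$ and $y_S$ on $(R,\infty)$. It solves \eqref{syse} on both intervals, the Lagrange multiplier for $\mathcal S$ being absorbed into $\phi$ on $(0,R)$ as an additive constant. By elliptic regularity in the ball, $y/r$ is $C^2$ up to $r = 0$. The equation $\partial_R F_S = 0$ reads
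\begin{equation} \label{m1}
\frac{\eps}{2}\, y'(R^-)^2 = \frac{\eps}{2}\, y'(R^+)^2 + B'(R).
\end{equation}
Since $\Pi$ vanishes at $0$ and at infinity, integrating \eqref{Poh} gives $\Pi(R^-) - \Pi(R^+) = 3\, (\E + f_S) = - 3B(R)$. By \eqref{m1} and $m(R) = 1$, this means that
\begin{equation} \label{m2}
z'(R^-) = z'(R^+) + 6B(R) + 2RB'(R).
\end{equation}
Note that $z(R^\pm) = 1 + Rz'(R^\pm)$. If $R \ge R_0$, then \eqref{wall} holds at $R^+$ by Proposition \ref{chain} $(ii)$. By \eqref{m1} and \eqref{m2} it also holds at $R^-$, contradicting Lemma \ref{core}.

So $R < R_0$ and $B(R) = B'(R) = 0$. After replacing $v$ with $- v$ if necessary, $y$ and $z$ are $C^1$ across $R$. Since $\phi' = - m/r^2$ everywhere and $\phi(\infty) = 0$, $\phi$ is the potential generated by $y$. So $u = \lambda^3 y/r \in H^1(\R^3)$ solves \eqref{EV} with $\lambda = \eps^{-1/2}$.
\end{proof}

The functional $F_S$ is invariant under the free involution $(v,R) \mapsto (-v,R)$. Let $\Lambda_0$ be large and take
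\[
N = \big\lfloor \Lambda_0^{2/C_1} \big\rfloor, \qquad k = \lfloor C_\ast \Lambda_0 \rfloor + 1, \qquad \eps_0 = (27k)^{-2}, \qquad \eps_1 = \Lambda_0^{-2}.
\]
For $\eps \in [\eps_0,\eps_1]$, set
\[
\gamma_S(\eps) = \inf \Big\{\max_A\, F_S(\cdot\,;\eps) : A \subset \mathcal S \times (0,R_1) \text{ compact and invariant},\ i(A) \ge k\Big\}.
\]

\begin{proposition} \label{minimax}
The following hold.
\begin{enumroman}
\item $\gamma_S(\eps)$ is a critical value of $F_S(\cdot\,;\eps)$ and is continuous in $\eps$.
\item $\gamma_S(\eps_0) < 0 < \gamma_S(\eps_1)$.
\item If $S \ne S'$, then $\gamma_S(\eps) \ne \gamma_{S'}(\eps)$ for all $\eps$.
\end{enumroman}
\end{proposition}

\begin{proof}
$(i)$ By Hardy's inequality, $P(v) \le 2 \norm{v}_\infty T(v)^{1/2} \le C\, T(v)^{3/4}$ on $\mathcal S$, so
\[
\E(v,R) \ge \frac{\eps^2}{4R^2}\, T(v) - C \eps^{-4}.
\]
Hence $F_S$ is bounded from below. On its sublevel sets $v$ is bounded in $H^1_0(0,1)$ and $R$ stays in a compact subset of $(0,R_1)$, uniformly in $\eps \in [\eps_0,\eps_1]$. So these sets are complete. The Palais--Smale condition holds since $V$ and $P$ have compact derivatives. Therefore $\gamma_S(\eps)$ is a critical value by the equivariant deformation lemma. It is continuous because $F_S$ is continuous in $\eps$, uniformly on such sets.

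$(ii)$ Let $\eps = \eps_0$, $R = \eps/9$, and $v \in \mathcal S_k$. Then $R < R_0$, and \eqref{test} gives
\[
\E(v,R) \le \frac{1}{R} \left(18 \pi^2 \eps k^2 - \frac{1}{2}\right) \le - \frac{1}{4R} = - \frac{9}{4 \eps}.
\]
Since $f_S \le N^C < 1/\eps$, we get $\gamma_S(\eps_0) < 0$. Now let $\eps = \eps_1$. Extension by zero maps $\set{\E \le 0}$ continuously and equivariantly into $\set{u \ne 0 : I(u) \le \Lambda_0 J(u)}$, so this set has index less than $k$ by Proposition \ref{index}. Hence $\gamma_S(\eps_1) \ge \inf f_S > 0$.

$(iii)$ This is immediate from Proposition \ref{chain} $(iii)$.
\end{proof}

\section{Proofs of Theorems \ref{T1}--\ref{T3}} \label{S3}

\begin{proof}[Proof of Theorem \ref{T1}]
We use the original variables of \eqref{sys}.

$(i)$ Since $\A \cap \set{\lambda \le \Lambda}$ is compact, it suffices to show that each point of $\A$ is isolated. Otherwise $\A$ contains a nonconstant analytic arc, by Proposition \ref{analytic} and the curve selection lemma, according to which such an arc issues from every nonisolated point of a real analytic set (see {\L}ojasiewicz \cite{Lo}). Differentiating $I(u) - \lambda J(u) = 0$ along the arc and using $I'(u) = \lambda J'(u)$ gives $\dot \lambda\, J(u) = 0$. So $\lambda$ is constant on the arc, and the compact set $\set{a : (a,\lambda) \in \A}$ contains a nondegenerate interval. Take a maximal one and apply Proposition \ref{analytic} at its right endpoint. The two analytic functions vanish to the left of this point, hence also to the right, contradicting maximality.

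A finite symmetric set has index at most $1$, so $\lambda_k < \lambda_{k+1}$ by Theorem \ref{known} $(ii)$.

$(ii)$ Let $u_1, u_2 > 0$ be eigenfunctions associated with $\lambda = \lambda_1$. For each of them, $X = rm(r)$ increases from $0$ to $\infty$. So we can regard $r$, $Y = r^2 y^2$, and $G = r^3 Q$, where $Q$ is as in Lemma \ref{Theta}, as functions $r_j$, $Y_j$, and $G_j$ of $X$. The function $Y_j$ does not change when $u_j$ is scaled.

Suppose $Y_1(X) = Y_2(X)$ for some $X > 0$. After scaling, $r_1(X) = r_2(X) = 1$, so $m_1(1) = m_2(1)$ and $y_1(1) = y_2(1)$. Form two new functions by exchanging the parts of $y_1$ and $y_2$ on $(1,\infty)$. By \eqref{energy}, the values of $I - \lambda J$ at these functions add up to zero. Both values are nonnegative, so both functions are minimizers and hence solve \eqref{sys}. Where such a function agrees with $y_j$, its $z$ agrees with $z_j$ by the first equation in \eqref{sys}. Uniqueness for the initial value problem then gives $u_1 = u_2$.

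It remains to rule out the possibility that $Y_1 < Y_2$ everywhere. Since $r\, dX/dr = X + Y$,
\begin{equation} \label{G}
(X + Y_j)\, G_j' = 3G_j + 3 \lambda Y_j^{3/2} - \frac{9}{2}\, X^2.
\end{equation}
So Lemma \ref{Theta} gives
\[
(X + Y_2) \Big(G_2' - \frac{9}{2}\, \lambda Y_2^{1/2}\Big) = 3r_2^3\, \Theta_2 > 0.
\]
Let $D = G_2 - G_1$. By \eqref{G}, the last inequality, and the convexity of $Y^{3/2}$,
\[
(X + Y_1)\, D' - 3D = 3 \lambda\, \big(Y_2^{3/2} - Y_1^{3/2}\big) - (Y_2 - Y_1)\, G_2' < 0.
\]
This says that $r_1^{-3} D = (r_2/r_1)^3\, Q_2 - Q_1$ is a strictly decreasing function of $X$. However, $X \sim u_j(0)^2\, r_j^4/3$ as $X \to 0$ and $X \sim m_j(\infty)\, r_j$ as $X \to \infty$, so $r_2/r_1$ is bounded. Since $Q_j$ vanishes at $0$ and at infinity, $r_1^{-3} D$ tends to zero at both ends, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
$(i)$ If $\lambda > \lambda_k$, then the set in Proposition \ref{index} has index at least $k$, so $k \le C_\ast \lambda$. Hence $\lambda_k \ge k/C_\ast$. By \eqref{test}, $I/J \le (6 \pi^2 + 3/2)\, k$ when $y \in k\, \mathcal S_k$. Scaling these functions onto $\M$ is an odd continuous map that preserves $I/J$, so $\lambda_k \le 61k$.

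$(ii)$ Take $\Lambda_0 = \Lambda/(54\, C_\ast)$ in Proposition \ref{minimax}, so that $27k < \Lambda$. For each of the $2^{N-1}$ sets $S$, the function $\gamma_S$ has a zero $\eps_S \in (\eps_0,\eps_1)$, and different sets give different zeros. By Lemma \ref{match}, $\eps_S^{-1/2} \in \Sigma \cap (0,\Lambda)$. So the conclusion holds with any $\delta \in (0,2/C_1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
By Theorem \ref{T2} $(i)$, there is a $j \le C \Lambda$ with $\lambda_j > \Lambda$. Since $\lambda_{c,j} \to \lambda_j$, the last assertion follows.

We keep the notation of the previous proof. By Theorem \ref{T1}, $\gamma_S$ has finitely many zeros, so we may choose $\eps_S$ to be a point where it changes sign. It suffices to show that, for each fixed $S$, equation \eqref{PE} has a solution with energy $c$ for some $\lambda$ that tends to $\eps_S^{-1/2}$ as $|c|^{q-3} \to 0$. From here on $N$ is fixed and $\eps$ stays in a small neighborhood of $\eps_S$.

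Write $u = (\lambda^3 y/r)_t$ and $\xi = t^{2q-6}$, so that $t^3 = \xi^\kappa$ with $\kappa = 3/(2q - 6)$. The energy of $u$ for \eqref{PE} is
\[
4 \pi \lambda^8\, \xi^\kappa \left(\int_0^\infty \LL\, dr - \vartheta \xi\, \PP(y)\right), \qquad \PP(y) = \frac{\lambda^{3q-8}}{q} \int_0^\infty r^{2-q}\, |y|^q\, dr.
\]
Let $\mathcal U = \set{F_S(\cdot\,;\eps_S) < 2}$. On this set $v$ is bounded and $R$ stays in a compact subset of $(0,R_1)$. Since $q > 18/7$, \eqref{emb} shows that $y \mapsto r^{3-q}\, |y|^{q-2}$ is continuous from $\HH_R$ to $L^\infty(R,\infty)$. So adding $- \vartheta \xi \PP$ to $\OO_R$ changes $\G$ by $\xi$ times a $C^1$ map. By the implicit function theorem and Step 3 of the proof of Proposition \ref{chain}, $y_S$ continues to a critical point of the perturbed functional for small $\xi$.

Adding the same term in the core, we get an invariant $C^1$ function $F(v,R;\eps,\xi)$ on $\mathcal U$ that equals $F_S$ at $\xi = 0$. It satisfies $\partial_\xi F = - \vartheta\, \PP(y)$, where $y$ consists of the core and the outer solution. As a function of $(v,R,\xi)$, $\PP(y)$ lies between positive constants and has bounded continuous derivatives.

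Let $c' = c/(4 \pi \lambda^8)$. The function $F - c' \xi^{- \kappa}$ is stationary in $\xi > 0$ if and only if
\begin{equation} \label{xi}
\xi\, \PP(y)^{1/(\kappa + 1)} = (\vartheta \kappa c')^{1/(\kappa + 1)}.
\end{equation}
Here $\vartheta \kappa c' > 0$ and $1/(\kappa + 1) = (2q - 6)/(2q - 3)$, so the right-hand side tends to zero with $|c|^{q-3}$. Hence \eqref{xi} has a unique small solution $\xi$, which is $C^1$ in $(v,R)$ and tends to zero uniformly. Let $F^c(v,R;\eps)$ be the corresponding value of $F - c' \xi^{- \kappa}$. Since $c' \xi^{- \kappa} = \vartheta \xi\, \PP(y)/\kappa$ and the derivative of $F^c$ is that of $F$ with $\xi$ held fixed, $F^c \to F_S$ in $C^1(\mathcal U)$, uniformly in $\eps$.

So $\set{F^c \le 1}$ stays away from the boundary of $\mathcal U$, and the Palais--Smale condition holds there as before since $q < 6$. The $k$th minimax value of $F^c$ over subsets of $\mathcal U$ is therefore a critical value. It is continuous in $\eps$ and converges uniformly to $\gamma_S$. Since $\gamma_S$ changes sign at $\eps_S$, $F^c(\cdot\,;\eps^c)$ has a critical point $(v,R)$ at level zero for some $\eps^c \to \eps_S$.

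These points form Palais--Smale sequences for $F_S(\cdot\,;\eps_S)$ at level zero. So $R < R_0$ for small $|c|^{q-3}$ by Lemma \ref{match}, and $|y'(R^-)| = |y'(R^+)|$ as in \eqref{m1}. If $g$ denotes the integrand of $\vartheta \xi\, \PP(y)$, then \eqref{Poh} becomes $3 \LL - (2q - 3)\, g = (\Pi + rg)'$. Integrating gives
\[
\Pi(R^-) - \Pi(R^+) = 3F - (2q - 6)\, \vartheta \xi\, \PP(y) = 3\, (F - c' \xi^{- \kappa}) = 0,
\]
so $z'(R^-) = z'(R^+)$. As in Lemma \ref{match}, the two pieces join to give a solution $u$ of \eqref{PE} with $\lambda = (\eps^c)^{-1/2}$. Its energy is $4 \pi \lambda^8\, \xi^\kappa F = c$.
\end{proof}

\end{document}
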